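# A one-page proof of the corners theorem in finite groups, and Solymosi's Roth type theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solymosi deduced the corners theorem and Roth's theorem for arbitrary finite groups from the triangle removal lemma. We prove them directly. The core of the proof is a greedy choice of rectangles followed by one double count. No removal, regularity or counting lemma is assumed.

## 1. Introduction

A *corner* in the square of a group is a triple $(x,y),(xd,y),(x,dy)$ with $d\ne1$. Put
$$k_0=1,\qquad k_{i+1}=4^{k_i},\qquad N(\delta)=k_{\lceil 8/\delta^2\rceil}.$$
We prove the following results of Solymosi [15, Theorems 2.1, 2.2, 2.5 and Corollary 2.4] in full, with explicit thresholds.

**Theorem 1.** *Let $\delta>0$ and $N=N(\delta)$. Let $H$ be a subgroup of a finite group $G$, and let $S\subseteq G\times G$ satisfy $|S|\ge\delta|G|^2$.*

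**(a)** *If $|H|\ge N$, then $S$ contains $(a,b),(ad,b),(a,db)$ for some $a,b\in G$ and $d\in H\setminus\{1\}$.*

**(b)** *If $|H|>(N!)!$, then $S$ contains $(a,b),(a,db),(ad^{-1},d^2b)$ for some $a,b\in G$ and $d\in H\setminus\{1\}$. In particular, if $|G|>(N!)!$, then $S$ contains three distinct elements $(a,b),(a,c),(e,f)$ with $ab=ec$ and $ac=ef$.*

**(c)** *If a Sylow $2$-subgroup of $H$ has index greater than $(N!)!$ in $H$, then every $E\subseteq G$ with $|E|\ge\delta|G|$ contains three distinct elements $b,db,d^2b$ with $d\in H$.*

(The paper [15] also applies the hypergraph removal lemma to higher-dimensional corners in abelian groups. That separate result is not treated here.)

### Previous proofs

The difficulty lies in part (a), which for cyclic groups is the corners theorem of Ajtai and Szemerédi [1]. The simplest earlier proof we know is Solymosi's reduction to the triangle removal lemma of Ruzsa and Szemerédi [13]. He proves (b) and (c) by applying that lemma twice inside cosets of a large abelian subgroup.

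The standard proof of the removal lemma constructs a regular partition by an energy increment, deletes the irregular and sparse pairs, and applies a counting lemma. Fox's proof [6], as simplified by Conlon and Fox [3, §2.2], uses an iterated weak regularity lemma, a counting lemma and an entropy increment. There are also proofs by random regularization [9] and by measure theory on ultraproducts [4].

Alternatively, one can pass to an abelian subgroup and quote the abelian corners theorem; see Austin [2, Theorem A] and the argument of Fox in [10, §1.1]. This leaves the abelian theorem to be proved. Other routes to it use Szemerédi's theorem [1] (for cyclic groups), the density Hales–Jewett theorem [11], or substantial analysis [14, 10].

The best bound we know is due to Jaber, Liu, Lovett, Ostuni and Sawhney [10]. Using Pyber's theorem [12], they show that corner-free subsets of $G\times G$ have density at most $\exp(-c(\log|G|)^{1/1200})$.

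### What is new

The contribution is the proof in Section 2. It replaces both the reduction to triangle removal and the whole proof of the removal lemma. It involves no notion of regularity or pseudorandomness, no approximation, no cleaning step and no passage to a limit. Its only outside ingredient is one use of the Cauchy–Schwarz inequality. Our thresholds are of tower type, and we claim no quantitative improvement.

Section 3 deduces Theorem 1 by the known method of passing to cosets [15, 2, 10], using only Sylow's theorem and the fact that a nontrivial normal subgroup of a finite $p$-group meets the centre nontrivially. Section 4 is not needed for Theorem 1. It observes that the same count proves the triangle removal lemma itself.

Several ingredients have precedents. The almost empty rectangle spanned by a diagonal comes from [1]. An increasing union of forbidden sets appears in Szemerédi's combinatorial proof of Roth's theorem (see [8]). Classifying objects by their incidences with a few chosen ones is used in [9] and [7]. Comparing a bounded monotone quantity at widely separated scales is familiar from the regularity method. Here that quantity is just the size of a union of rectangles.

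## 2. The corners theorem

**Theorem 2.** *Let $t\ge1$, and let $H$ be a group of finite order $n\ge k_t$. If $A\subseteq H\times H$ contains no corner and $|A|=\alpha n^2$, then $\alpha^2<8/t$.*

*Proof.* **Rectangles.** For $z\in H$, let $X_z$ and $Y_z$ be the sets of first and second coordinates of the points $(x,y)\in A$ with $xy=z$. Thus $\sum_z|X_z|=|A|$. Put $R_z=X_z\times Y_z$.

If $(x,y)\in A\cap R_z$, then $A$ also contains $(zy^{-1},y)$ and $(x,x^{-1}z)$. These are $(xd,y)$ and $(x,dy)$ with $d=x^{-1}zy^{-1}$. As there is no corner, $d=1$, that is, $xy=z$. Hence
$$|A\cap R_z|\le n\qquad\text{for all }z. \tag{1}$$

**Greedy choice.** Let $U_0=\emptyset$. For $j=1,2,\dots$, choose $z_j\in H$ to maximize $|R_{z_j}\setminus U_{j-1}|$, with repetitions allowed, and put $U_j=U_{j-1}\cup R_{z_j}$. For any $z$ and any $K\ge 1$, each of the first $K$ steps adds at least $|R_z\setminus U_K|$ points, because $z$ was available at that step. There are only $n^2$ points, so
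$$|R_z\setminus U_K|\le n^2/K\qquad\text{for all }z. \tag{2}$$

**Double count.** Fix $0\le i<t$, and write $k=k_i$ and $K=k_{i+1}=4^k\le n$. Let $m=\lceil n/2^k\rceil\le 2n/2^k$.

Split $H$ into at most $2^k$ classes according to membership in $X_{z_1},\dots,X_{z_k}$. Cut each class into *blocks* of size $m$, allowing one smaller block per class. There are at most $n/m+2^k\le2^{k+1}$ blocks.

Let $Q$ be the number of triples $(x,x',z)$ such that $x,x'\in X_z$ lie in the same block, where $x=x'$ is allowed. By Cauchy–Schwarz,
$$Q=\sum_{z}\ \sum_{\text{blocks }B}|X_z\cap B|^2\ \ge\ \frac{|A|^2}{2^{k+1}n}=\frac{\alpha^2n^3}{2^{k+1}}.$$

Given such a triple, put $y=x^{-1}z$. Then $(x,y)\in A$ and $(x',y)\in R_z$, and any two of $x,y,z$ determine the third. We count the triples according to the position of $(x',y)$.

1. *$(x',y)\in U_k$.* Since $x$ and $x'$ belong to the same sets among $X_{z_1},\dots,X_{z_k}$, also $(x,y)\in U_k$. By (1), there are at most $kn$ choices for $(x,y)\in A\cap U_k$. There are then at most $m$ choices for $x'$.

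2. *$(x',y)\in U_K\setminus U_k$.* There are at most $|U_K|-|U_k|$ choices for $(x',y)$, and then at most $m$ for $x$.

3. *$(x',y)\notin U_K$.* There are $n$ choices for $z$. By (2), there are then at most $n^2/K$ choices for $(x',y)\in R_z\setminus U_K$.

Therefore
$$\frac{\alpha^2n^3}{2^{k+1}}\ \le\ Q\ \le\ knm+m\bigl(|U_K|-|U_k|\bigr)+\frac{n^3}{K}.$$
Multiplying by $2^{k+1}/n^3$ and using $m\le 2n/2^k$ gives
$$\alpha^2\ \le\ \frac{4k}{n}+4\,\frac{|U_K|-|U_k|}{n^2}+\frac{2}{2^k}\ \le\ 4\,\frac{|U_K|-|U_k|}{n^2}+\frac4{2^k}, \tag{3}$$
since $4k/n\le4k/4^k\le2/2^k$.

**Summation.** Add (3) over $i=0,\dots,t-1$. The differences $|U_{k_{i+1}}|-|U_{k_i}|$ sum to at most $n^2$, and $\sum_i2^{-k_i}<1$. Hence $t\alpha^2<8$. ∎

## 3. Proof of Theorem 1

**Part (a).** Let $L$ be any subgroup of $G$. For $\ell,r\in G$ put
$$A=\{(x,y)\in L\times L:\ (\ell x,\,yr)\in S\}. \tag{4}$$
The average of $|A|$ over all $\ell,r$ is $|L|^2|S|/|G|^2$. We can therefore fix $\ell,r$ so that $|A|\ge\delta|L|^2$.

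Take $L=H$. By Theorem 2 with $t=\lceil8/\delta^2\rceil$, the set $A$ contains a corner $(x,y),(xd,y),(x,dy)$. Then $a=\ell x$ and $b=yr$ satisfy (a).

For the other two parts we need a large abelian subgroup. The following lemma is classical (compare [5]); we include its proof.

**Lemma 3.** *If $q$ divides $|H|$ and $q>(N!)!$, then for some prime $p$ dividing $q$, the group $H$ has an abelian $p$-subgroup $L$ with $|L|>N$.*

*Proof.* Since $q$ does not divide $(N!)!$, some prime power dividing $q$ exceeds $N!$. For the corresponding prime $p$, a Sylow $p$-subgroup $P$ of $H$ has $|P|>N!$.

Let $L$ be maximal among the abelian normal subgroups of $P$, and let $C\supseteq L$ be its centralizer in $P$. If $C\ne L$, then the nontrivial normal subgroup $C/L$ of the $p$-group $P/L$ contains an element $gL\neq L$ that is central in $P/L$. Then $\langle L,g\rangle$ is a larger abelian normal subgroup of $P$, a contradiction.

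So $C=L$, and $P/L$ acts faithfully on $L\setminus\{1\}$ by conjugation. Thus $N!<|P|\le|L|\cdot(|L|-1)!=|L|!$, which gives $|L|>N$. ∎

**Part (b).** Take $L$ from Lemma 3 with $q=|H|$, and choose $A$ as in (4) with $|A|\ge\delta|L|^2$. The map
$$\varphi(x,y)=(x^{-1},x^2y)$$
is a bijection of $L\times L$. By Theorem 2, the set $\varphi^{-1}(A)$ contains a corner $(x,y),(xd,y),(x,dy)$ with $d\in L\setminus\{1\}$. Write $\varphi(x,y)=(u,v)$. Since $L$ is abelian,
$$\varphi(x,dy)=(u,dv),\qquad \varphi(xd,y)=(ud^{-1},d^2v).$$
With $a=\ell u$ and $b=vr$, the set $S$ therefore contains
$$(a,b),\qquad(a,db),\qquad(ad^{-1},d^2b).$$
These points are distinct because $d\ne1$. For the last assertion of (b), take $H=G$ and put $c=db$, $e=ad^{-1}$, $f=d^2b$. Then $ec=ab$ and $ef=adb=ac$.

**Part (c).** Apply Lemma 3 with $q$ the index of a Sylow $2$-subgroup of $H$. Since $q$ is odd, $L$ has odd order. Run the proof of (b) with this $L$ and with $S=G\times E$. It gives $b,db,d^2b\in E$ with $d\in L\setminus\{1\}$. As $|L|$ is odd, $d^2\ne1$, so these three elements are distinct. ∎

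## 4. A by-product: triangle removal

The count in Section 2 hardly uses the group. It also proves the tripartite form of the lemma quoted in [15], that many edge-disjoint triangles force many triangles.

Let $T\subseteq\{1,\dots,n\}^3$ be a set of triples, any two of which agree in at most one coordinate. Call $(x,y,z)$ a *triangle* if $T$ contains triples of the forms $(x,y,*)$, $(x,*,z)$ and $(*,y,z)$.

**Proposition 4.** *If $t\ge1$ and $|T|\ge(\sqrt{8/t}+1/k_t)\,n^2$, then there are more than $n^3/k_t^2$ triangles.*

*Proof.* Suppose not. Every member of $T$ is a triangle, so $n^2/k_t\le n^3/k_t^2$, that is, $n\ge k_t$.

At most $n/k_t$ values of $z$ are the third coordinate of more than $n^2/k_t$ triangles. Delete from $T$ all triples with such a third coordinate. This removes at most $n^2/k_t$ triples, leaving a set $T'$ of size $\alpha n^2$ with $\alpha^2\ge8/t$.

Let $A$ be the projection of $T'$ to the first two coordinates, so $|A|=|T'|$. Repeat the proof of Theorem 2, reading "$xy=z$" as "$(x,y,z)\in T'$". Any two of $x,y,z$ in such a triple still determine the third. In place of (1) we have $|A\cap R_z|\le n^2/k_t$, because $R_z$ is empty for deleted $z$, and each point of $A\cap R_z$ forms a triangle with $z$.

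The only effect is to replace $4k/n$ in (3) by $4k/k_t$, which is still at most $4k/4^k$. Hence $\alpha^2<8/t$, a contradiction. ∎

Taking $T=\{(x,y,xy):(x,y)\in S\}$ recovers the counting form of the corners theorem. If $|S|\ge\delta|G|^2$, then at least $c(\delta)|G|^3$ triples $(x,y,d)\in G^3$ satisfy $(x,y),(xd,y),(x,dy)\in S$, where $c(\delta)>0$ depends only on $\delta$.
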